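# A short proof of the $L^\infty$ regularizing effect for generalized Dyson equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertucci, Lasry and Lions proved that the solution of a Dyson equation with a general repulsive interaction and a drift has density at most $C/\sqrt t$, for every initial probability measure. We prove this by a single maximum principle argument, applied directly to the viscosity solution. The same argument gives uniqueness and allows Hölder drifts.

## 1. Introduction

Consider the equation
$$
\partial_t m+\partial_x\big(m\,(K[m]+b)\big)=0,\qquad K[m](x)=\mathrm{p.v.}\!\int\frac{f(x,\xi)}{x-\xi}\,m(d\xi),\tag{1}
$$
with an arbitrary probability measure $m_0$ on $\mathbb R$ as initial datum. The hypotheses of [BLL] on the interaction are
$$
\begin{gathered}
f(x,x)\ge C_0^{-1},\qquad \|f\|_\infty+\|\partial_1f\|_\infty+\|\partial_{12}f\|_\infty\le C_0,\\
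g(x,\xi):=f(x,\xi)+(x-\xi)\,\partial_2f(x,\xi)\ge0 .
\end{gathered}\tag{2}
$$
In particular $C_0\ge1$. In [BLL] the drift $b$ is bounded and Lipschitz. We only assume that it is bounded and that
$$
|b(x)-b(y)|\le C_1|x-y|^{1/2}.\tag{3}
$$
Solutions are understood in the viscosity sense, recalled in Section 2.

**Theorem 1.** *Assume (2) and (3). For every probability measure $m_0$, equation (1) has a unique solution. For every $t>0$ the measure $m_t$ has a density, and*
$$
\|m_t\|_\infty\le C_*\sqrt{1+1/t},\qquad C_*=170\,C_0\,(72C_0+C_1).
$$

In particular $m_t\le C_*\sqrt{1+T}/\sqrt t$ for $0<t\le T$. This is the regularizing theorem of Bertucci, Lasry and Lions [BLL, Theorem 4.6 in the arXiv version].

### Previous results

For $f\equiv1$ and $b=0$, the $t^{-1/2}$ bound is due to Biane [Bi], who used free convolution. Biler, Karch and Monneau [BKM] obtained related decay estimates for translation-invariant dislocation equations. The viscosity framework for (1) comes from [BDLL].

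The only earlier proof I know for general $f$ and $b$ is that of [BLL]. It has five stages:

1. an a priori estimate for smooth solutions;
2. the construction of smooth solutions of a viscous equation with mollified coefficients, by energy estimates and bootstrapping;
3. a vanishing viscosity limit;
4. the identification of the limit, by the comparison principle of [BDLL];
5. a further approximation to reach general initial measures.

Bertucci and Pesce [BP] follow the same route on the circle. The recent papers [P] and [BLS] quote the bound from these works.

### What is new

We replace all five stages by one inequality between a subsolution and a supersolution, Theorem 2 below. At $x=y$ it is the comparison principle, and for $x>y$ it is the density bound. Its proof uses only the definition of viscosity solution and one-variable calculus. It does not approximate the equation or the data, and it quotes no earlier result.

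The drift may be merely Hölder continuous. We also need no control of $\partial_{22}f$, which enters the a priori estimate of [BLL] through the derivative $\partial_x\big[(f(x,\xi)-f(x,x))/(x-\xi)\big]$.

The statement in [BLL] takes the existence of the solution for granted. For completeness, the Appendix deduces existence from Theorem 2. The proofs of the bound and of uniqueness do not use the Appendix.

### The idea

We compare the mass of $[y,x]$ with $\Omega(\sigma)$, where $\sigma=(x-y)/\ell$, $\ell\approx\sqrt{\kappa t}$, and $\Omega(\sigma)\approx3\sigma-2\sigma^{3/2}$ for small $\sigma$. At a contact point, concavity forces $x$ and $y$ to separate at a speed of order at least $\sqrt\sigma/\ell$. The variation of the coefficients costs only $O(\sqrt\sigma)$. Keeping up with the barrier requires the speed $\sigma\ell'=\kappa\sigma/(2\ell)$. For small $\kappa$ the first term wins.

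Doubling the variables with a strictly concave function is the method of Ishii and Lions [IL]; see [BCCI] for nonlocal equations. Moduli of this shape, and time-dependent moduli, were used for active scalars in [KNV] and [K].

## 2. The setting and the main inequality

Put $k_x(z)=g(x,x+z)/z^2\ge0$. The distribution function $w(t,x)=m_t((-\infty,x])$ formally solves
$$
\partial_tw+\partial_xw\,\Big(b(x)-\mathrm{p.v.}\!\int k_x(z)\,[w(t,x+z)-w(t,x)]\,dz\Big)=0 .
$$
For $r>0$ define
$$
\begin{aligned}
B_r[\phi,u](t,x)=b(x)&-\mathrm{p.v.}\!\int_{|z|<r}k_x(z)\,[\phi(t,x+z)-\phi(t,x)]\,dz\\
&-\int_{|z|>r}k_x(z)\,[u(t,x+z)-u(t,x)]\,dz .
\end{aligned}
$$

An upper semicontinuous function $u:[0,T]\times\mathbb R\to[0,1]$ is a *subsolution* if
$$
\partial_t\phi+\partial_x\phi\;B_r[\phi,u]\le0\quad\text{at }(t,x),\ \text{for all }r>0,
$$
whenever $\phi\in C^{1,1}_{\rm loc}$ and $u-\phi$ attains its maximum over $(0,T]\times\mathbb R$ at $(t,x)$. A lower semicontinuous function is a *supersolution* if the opposite inequality holds at minima. This is the definition of [BLL]. Requiring $\phi$ to be bounded with bounded derivatives makes no difference, by a cutoff away from $[x-r,x+r]$.

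A family $(m_t)$ of probability measures *solves* (1) if $m_t\to m_0$ weakly as $t\downarrow0$ and, for every $T$, the upper semicontinuous envelope $w^*$ is a subsolution and the lower one $w_*$ is a supersolution. No continuity at positive times is assumed.

(We correct two misprints in the arXiv text of [BLL]. Its Definition 2.2 interchanges the two envelopes. Its condition $g\ge0$ means that $f(x,\xi)/(x-\xi)$ is nondecreasing in $\xi$ on each side of $x$, rather than nonincreasing.)

**Theorem 2.** *Assume (2) and (3). Let $u,v:[0,T]\times\mathbb R\to[0,1]$ be a subsolution and a supersolution, both nondecreasing in the space variable. Suppose that $u(0,x)\le v(0,y)$ whenever $x<y$. Then*
$$
u(t,x)-v(t,y)\le C_*\sqrt{\frac{1+T}{t}}\;(x-y)\qquad\text{for }0<t\le T,\ y\le x .
$$

*Uniqueness and the bound in Theorem 1.* Let $w$ and $\tilde w$ be the distribution functions of two solutions with datum $m_0$. If $x<y$, choose $\xi\in(x,y)$ that is not an atom of $m_0$. Then
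$$
w^*(0,x)\le m_0((-\infty,\xi])\le\tilde w_*(0,y).
$$
So Theorem 2 applies to $u=w^*\ge w$ and $v=\tilde w_*\le\tilde w$. Taking $x=y$ gives $w\le\tilde w$, and hence $w=\tilde w$ by symmetry. Taking $T=t$ then gives $m_t((y,x])\le C_*\sqrt{1+1/t}\,(x-y)$ for all $y<x$. ∎

We need one elementary lemma about the kernel.

**Lemma 3.** *Let $x,y\in\mathbb R$ and $0<r\le r_0:=1/(12C_0^2)$.*

*(a) We have*
$$
\Big|\,\mathrm{p.v.}\!\int_{|z|<r}z\,k_x(z)\,dz\Big|\le12C_0r,\qquad \frac r{C_0}\le\int_{|z|<r}z^2k_x(z)\,dz\le4C_0r .
$$

*(b) Let $P:(0,\infty)\to[0,1]$ be nondecreasing, with $P(z)\le\Lambda z$. Then, for either sign,*
$$
\int_r^\infty k_x(\pm z)P(z)\,dz\le2C_0\sqrt{\Lambda/r},
$$
$$
\Big|\int_r^\infty(k_x-k_y)(\pm z)\,P(z)\,dz\Big|\le C_0|x-y|\big(1+6\sqrt{\Lambda/r}\big).
$$

*Proof.* From $g(\xi\pm1,\xi)\ge0$ we get $\partial_2f(\xi+1,\xi)\ge-C_0$ and $\partial_2f(\xi-1,\xi)\le C_0$. The function $\partial_2f$ is $C_0$-Lipschitz in its first variable; if the derivatives in (2) are weak, we use the version with this property. Therefore
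$$
|\partial_2f(x,\xi)|\le C_0(2+|x-\xi|).\tag{4}
$$

(a) By (4), $|g(x,x+z)-f(x,x)|\le6C_0|z|$ for $|z|\le1$. This gives the first bound, since $f(x,x)/z$ is odd. It also gives $1/(2C_0)\le g(x,x+z)\le2C_0$ for $|z|\le r_0$, and the second bound follows.

(b) Since $k_x(\pm z)=-\frac{d}{dz}\big[f(x,x\pm z)/z\big]$, we have
$$
\int_a^\infty k_x(\pm z)\,dz=\frac{f(x,x\pm a)}{a}\qquad(a>0).\tag{5}
$$
The right side is at most $C_0/a$. By (2) and (4), it is Lipschitz in $x$ with constant $C_0(1+3/a)$.

Now write $P=\int_0^1\mathbf 1_{\{P>\tau\}}\,d\tau$. Each nonempty set $\{z>r:P(z)>\tau\}$ is a half-line, whose endpoint satisfies $a\ge\max(r,\tau/\Lambda)\ge\sqrt{r\tau/\Lambda}$. Apply the two bounds for (5) and integrate in $\tau$. ∎

## 3. Proof of Theorem 2

### Step 1. The barrier

Set
$$
A=72C_0+C_1,\qquad\theta=\frac1{40C_0A},\qquad\kappa=\frac{\theta^2}{2(1+T)} .
$$
For $0<\varepsilon\le\theta/2$ let $\ell(t)=\sqrt{\varepsilon^2+\kappa t}$. Then $\varepsilon\le\ell\le\theta\le r_0$ on $[0,T]$. Define $\Omega\in C^{1,1}(\mathbb R)$ by
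$$
\Omega(0)=0,\qquad\Omega'(\sigma)=\min\Big\{\frac\sigma\varepsilon,\ \frac3{1+\sqrt{|\sigma|}}\Big\}.
$$
The derivative $\Omega'$ has the sign of $\sigma$ and is at most $3$. Also $\Omega\ge0$ and $\Omega(\pm\infty)=+\infty$. Since $\Omega'\ge3/2$ on $[3\varepsilon,1]$, we have $\Omega(1)\ge1$. Finally,
$$
\Omega''\le\frac1\varepsilon\ \text{ a.e.},\qquad
\Omega''(\sigma)=-\frac{3}{2\sqrt\sigma\,(1+\sqrt\sigma)^2}\le-\frac1{4\sqrt\sigma}\ \text{ on }[3\varepsilon,2].\tag{6}
$$

We claim that, for all sufficiently small $\varepsilon$,
$$
u(t,x)-v(t,y)\le\Psi(t,x-y):=\Omega\Big(\frac{x-y+\varepsilon}{\ell(t)}\Big)+\varepsilon^{1/4}\int_0^t\frac{d\tau}{\ell(\tau)^2}\tag{7}
$$
on $[0,T]\times\mathbb R^2$.

The claim implies the theorem. Indeed, the last term equals $\varepsilon^{1/4}\kappa^{-1}\log(1+\kappa t/\varepsilon^2)$, which tends to $0$ with $\varepsilon$. For $x\ge y$ and $t>0$ we thus obtain $u(t,x)-v(t,y)\le3(x-y)/\sqrt{\kappa t}$, and $3\sqrt2/\theta\le C_*$.

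Inequality (7) holds at $t=0$. If $x<y$, its left side is at most $0$. If $x\ge y$, its right side is at least $\Omega(1)\ge1$.

### Step 2. A contact point

Suppose that (7) fails. For small $\alpha\in(0,1)$ and every $n\ge1$, the function
$$
u(t,x)-v(s,y)-\Psi(t,x-y)-\alpha\sqrt{1+x^2}-n(t-s)^2
$$
attains a maximum on $[0,T]^2\times\mathbb R^2$. This maximum is bounded below by a positive number independent of $n$.

As $n\to\infty$, the maximum points stay bounded and $t-s\to0$. By semicontinuity and (7) at time $0$, they have no limit point with $t=0$. So we can fix $n$ and a maximum point $(t,s,x,y)$ with $t,s>0$. Write
$$
\ell=\ell(t),\qquad\sigma=\frac{x-y+\varepsilon}{\ell},\qquad p=\frac{\Omega'(\sigma)}{\ell},\qquad d=|x-y|,
$$
$$
U(z)=u(t,x+z)-u(t,x),\qquad V(z)=v(s,y+z)-v(s,y),\qquad D(z)=\Omega(\sigma+z/\ell)-\Omega(\sigma).
$$
Compare the maximum with the values at $(x+z,y)$, $(x,y-z)$ and $(x+z,y+z)$. This gives, for all $z$,
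$$
U(z)\le D(z)+\alpha|z|,\qquad-V(-z)\le D(z),\qquad U(z)-V(z)\le\alpha|z|.\tag{8}
$$

The maximum is positive, so $\Omega(\sigma)<1$ and hence $\sigma<1$. For $z>0$ we have $D(z)\ge-V(-z)\ge0$, so $\Omega'(\sigma)\ge0$. Thus
$$
0\le\sigma<1,\qquad0\le p\le3/\ell,\qquad d\le\theta\sigma+\varepsilon .\tag{9}
$$

### Step 3. The equation at the contact point

Let $\rho\in[\varepsilon^{4/3},1]$ and $q\in\mathbb R$ be any numbers such that $\Omega''\le q$ a.e. on $[\sigma-\rho,\sigma+\rho]$. Put $r=\rho\ell\in[\varepsilon^{7/3},r_0]$. Below, the constants in $O(\cdot)$ may depend on $\varepsilon$ and on the coefficients, but not on $\alpha$, $n$, $\rho$ or the maximum point.

Freezing $(s,y)$ gives a test function for $u$, and freezing $(t,x)$ gives one for $v$. Let $B$ and $B'$ be the corresponding values of $B_r$. Both are $O(1)$, by Lemma 3(a) and (5). The two viscosity inequalities read
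$$
\partial_t\Psi+2n(t-s)+(p+O(\alpha))\,B\le0\le2n(t-s)+p\,B' .
$$
Subtracting them gives
$$
\partial_t\Psi\le p\,\big(b(y)-b(x)+I_{\rm near}+I_{\rm far}\big)+O(\alpha),\tag{10}
$$
where
$$
I_{\rm near}=\mathrm{p.v.}\!\int_{|z|<r}\big[k_x(z)D(z)+k_y(z)D(-z)\big]dz,\qquad
I_{\rm far}=\int_{|z|>r}(k_xU-k_yV)\,dz .
$$

*The near part.* For $|z|<r$, Taylor's formula gives $D(z)\le pz+qz^2/(2\ell^2)$. By Lemma 3(a) and (9),
$$
\ell\,I_{\rm near}\le72C_0\theta\rho+cq\rho\qquad\text{for some }c\in[C_0^{-1},4C_0].
$$

*The far part.* Write
$$
k_xU-k_yV=\begin{cases}(k_x-k_y)\,U+k_y\,(U-V)&\text{for }z>r,\\ (k_x-k_y)\,V+k_x\,(U-V)&\text{for }z<-r.\end{cases}
$$
For $z>0$, the functions $U(z)$ and $-V(-z)$ are nondecreasing and take values in $[0,1]$. By (8), both are at most $4z/\ell$. Moreover $U-V\le\min(1,\alpha|z|)$, by (8) and because $U$ and $V$ have the same sign. Lemma 3(b), with $\Lambda=4/\ell$ and with $\Lambda=\alpha$, gives
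$$
\ell\,I_{\rm far}\le2C_0d\,\Big(\ell+\frac{12}{\sqrt\rho}\Big)+O(\sqrt\alpha)\le\frac{26C_0d}{\sqrt\rho}+O(\sqrt\alpha).
$$

*The drift.* Since $\sqrt d\le\sqrt\rho+d/\sqrt\rho$, hypothesis (3) gives
$$
\ell\,(b(y)-b(x))\le C_1\big(\theta\sqrt\rho+d/\sqrt\rho\big).
$$

Finally, $\ell^2\,\partial_t\Psi=\varepsilon^{1/4}-\frac\kappa2\,\sigma\,\Omega'(\sigma)$ and $\kappa\le\theta$. Multiplying (10) by $\ell^2$ and using (9), we obtain
$$
\varepsilon^{1/4}\le\Omega'(\sigma)\,E+O(\sqrt\alpha),\qquad
E:=cq\rho+\theta\sigma+A\Big(\theta\sqrt\rho+\frac{\theta\sigma+\varepsilon}{\sqrt\rho}\Big).\tag{11}
$$

### Step 4. The choice of $\rho$

If $\sigma\ge6\varepsilon$, take $\rho=\sigma/2$. By (6) we may take $q=-1/(5\sqrt\sigma)$. The choice of $\theta$ then gives
$$
E\le\Big(-\frac1{10C_0}+\theta+3A\theta\Big)\sqrt\sigma+A\sqrt\varepsilon\le A\sqrt\varepsilon .
$$

If $\sigma<6\varepsilon$, take $\rho=\varepsilon^{4/3}$ and $q=1/\varepsilon$. Then
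$$
E\le4C_0\varepsilon^{1/3}+6\varepsilon+A\big(\varepsilon^{2/3}+7\varepsilon^{1/3}\big)\le9A\varepsilon^{1/3}.
$$

Since $0\le\Omega'(\sigma)\le3$, in both cases (11) yields $\varepsilon^{1/4}\le27A\varepsilon^{1/3}+O(\sqrt\alpha)$. Letting $\alpha\to0$ gives a contradiction when $\varepsilon<(27A)^{-12}$. This proves (7), and with it Theorem 2. ∎

## Appendix. Existence

We use an upwind scheme and the limiting argument of Barles and Souganidis [BS]. Let $F_0(x)=m_0((-\infty,x])$.

**The scheme.** For $\eta\in(0,1)$, let $w^\eta(t,\cdot)$ equal $w_i(t)$ on $[i\eta,(i+1)\eta)$, where $w_i(0)=F_0(i\eta)$ and
$$
\dot w_i+\beta_i^+\,\frac{w_i-w_{i-1}}\eta-\beta_i^-\,\frac{w_{i+1}-w_i}\eta=0,\tag{12}
$$
$$
\beta_i=b(i\eta)-\int_{|z|>\sqrt\eta}k_{i\eta}(z)\,[w^\eta(t,i\eta+z)-w_i]\,dz,\qquad\beta^\pm=\max(\pm\beta,0).
$$
By (5), this is a locally Lipschitz ODE in $\ell^\infty(\mathbb Z)$. Each of the sequences $w_i$, $1-w_i$ and $w_i-w_{i-1}$ solves a linear tridiagonal system with bounded coefficients and nonnegative off-diagonal entries, so it stays nonnegative. Hence $w^\eta$ exists for all time, takes values in $[0,1]$, and is nondecreasing in $x$.

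**Consistency.** Fix $r>0$ and a test function $\phi$. Suppose that $w^\eta-\phi$, restricted to the lattice $\eta\mathbb Z$ in space, attains its maximum over $[t',t]\times[x-r-1,x+r+1]$ at $(t,x)$, where $t'<t$ and $x=i\eta$. Then, locally uniformly in $(t,x)$,
$$
\partial_t\phi+\partial_x\phi\;B_r[\phi,w^\eta]\le O(\sqrt\eta)\quad\text{at }(t,x).\tag{13}
$$
Indeed, for $|z|<r$ we have $w^\eta(t,x+z)-w_i\le\phi(t,x+z)-\phi(t,x)+O(\eta)$. By (5) and Lemma 3(a),
$$
\beta_i\ge\beta:=B_r[\phi,w^\eta]-O(\sqrt\eta).
$$
Both differences in (12) are nonnegative, so replacing $\beta_i$ by $\beta$ does not increase its left side. By maximality, neither does then replacing $w^\eta$ by $\phi$. Since $\beta$ is bounded, (13) follows. The opposite inequality holds at minima, in the same way.

**The limit.** Fix $T$. Let $u(t,x)$ and $v(t,x)$ be the upper and lower limits of $w^\eta(t',x')$ as $\eta\to0$ and $(t',x')\to(t,x)$ in $[0,T]\times\mathbb R$. They are respectively upper and lower semicontinuous, and nondecreasing in $x$.

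Suppose that $u-\phi$ attains its maximum over $(0,T]\times\mathbb R$ at $(t,x)$. Then $\partial_x\phi(t,x)\ge0$. Adding an arbitrarily small quadratic to $\phi$, we may assume that the maximum is strict. Maximize $w^\eta-\phi$ over the lattice points of $[t/2,T]\times[x-r-2,x+r+2]$. Along a subsequence, the maximum points $(t_\eta,x_\eta)$ tend to $(t,x)$, the values $w^\eta(t_\eta,x_\eta)$ tend to $u(t,x)$, and (13) holds at these points.

The regions $|z|<\delta$ and $|z|>1/\delta$ contribute $O(\delta)$ to $B_r$, uniformly in $\eta$. On the remaining region $k_{x_\eta}\to k_x$ in $L^1$, because $g$ is locally Lipschitz in its first variable and translations are continuous in $L^1$. Fatou's lemma therefore gives
$$
\liminf B_r[\phi,w^\eta](t_\eta,x_\eta)\ge B_r[\phi,u](t,x).
$$
So $u$ is a subsolution. Likewise $v$ is a supersolution.

**Initial datum and total mass.** For $x_0\in\mathbb R$ and $a,M>0$, let
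$$
\phi(t,x)=F_0(x_0+a)+(x-x_0)^2/a^2+Mt .
$$
A positive maximum of $w^\eta-\phi$ on $[0,T]\times\eta\mathbb Z$ can only occur where $t>0$ and $|x-x_0|<a$. There $|\partial_x\phi\,B_{r_0}|\le C(a^{-1}+a^{-3})$, with $C$ depending only on $C_0$ and $\|b\|_\infty$. For $M=2C(a^{-1}+a^{-3})$ and small $\eta$, this contradicts (13). Together with the symmetric argument, we obtain
$$
F_0(x_0-a)-Mt\le v(t,x_0)\le u(t,x_0)\le F_0(x_0+a)+Mt.\tag{14}
$$

In particular $u(0,x)\le v(0,y)$ for $x<y$, so Theorem 2 gives $u=v$ for $t>0$. The common value $w=\lim w^\eta$ is continuous and does not depend on $T$. Letting $x_0\to\pm\infty$ and then $a\to\infty$ in (14) shows that $w(t,\cdot)$ is the distribution function of a probability measure $m_t$. Letting $t\to0$ and then $a\to0$ shows that $m_t\to m_0$ weakly. Thus $(m_t)$ solves (1). ∎
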